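\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\En}{\mathcal E}
\newcommand{\Fr}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Uu}{\mathcal U}
\numberwithin{equation}{section}

\title[Gradient flows with compactly supported equilibria]{Non-convex gradient flows with compactly supported equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study gradient flows with diffusion of porous medium type whose entropies are not geodesically convex and whose equilibria have a free boundary. For the nonlinear Fokker-Planck equation with a regular free boundary, we show that the entropy-entropy production inequality holds if and only if the potential satisfies the Polyak-\L{}ojasiewicz condition outside the support of the equilibrium. For the spherical Hellinger-Kantorovich flow we obtain exponential convergence without this condition. The method extends to nonlocal potentials. We prove an entropy-entropy production inequality for the Keller-Segel equation in the whole diffusion-dominated range, and deduce that in the plane every bounded, compactly supported datum relaxes to the steady state exponentially fast, with no symmetry or smallness assumption. In higher dimensions the same is proved for data of low energy.
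\end{abstract}
\maketitle

\textbf{MSC [2020] 26D10, 35B40, 35K65, 35Q92, 49Q22}

\section{Introduction}

A gradient flow relaxes exponentially fast when its entropy is bounded by the entropy production. In the Wasserstein space such bounds are classical for uniformly geodesically convex entropies \cite{BE85,otto01,CJM01,CMcV03}. Kondratyev and Vorotnikov \cite{KV17,KV19} found that convexity is not needed for the conic and spherical Hellinger-Kantorovich flows, which combine transport with reaction, provided that the equilibrium is strictly positive. This paper treats flows for which convexity and positivity both fail, with or without reaction.

We work in the following setting. Let $\Omega$ be $\R^d$ or the flat torus $\T^d$. Fix $\gamma>1$ and put
\[
a=\frac1{\gamma-1},\qquad p(u)=\frac{\gamma}{\gamma-1}\,u^{\gamma-1},\qquad U(s)=\Big(\frac{\gamma-1}{\gamma}\,s_+\Big)^{a},
\]
so that $U(p(u))=u$. Given a potential $V\in C^1(\Omega)$, let
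\[
f(x,u)=-p(u)-V(x),\qquad m_V=U(-V),\qquad E_V(x,u)=-\int_{m_V(x)}^u f(x,\xi)\,d\xi\ge0 .
\]
The equilibrium $m_V$ vanishes on the set $[V\ge0]$. The \emph{relative entropy} and the \emph{entropy production} of a density $u\geq0$ are
\[
\En_V(u)=\int_\Omega E_V(x,u)\,dx,\qquad
D\En_V(u)=\int_\Omega u|\nabla f|^2\,dx:=\int_{[u>0]}\frac{|\nabla u^\gamma+u\nabla V|^2}{u}\,dx ,
\]
with $D\En_V(u)=\infty$ unless $u^\gamma\in W^{1,1}_{\rm loc}$.

We are interested in three equations for probability densities:
\begin{align}
\partial_tu&=-\Div(u\nabla f), \label{eq:W}\\
\partial_tu&=-\Div(u\nabla f)+u(f-\bar f),\qquad \bar f=\int_\Omega uf\,dx, \label{eq:S}\\
\partial_tu&=\Delta u^\gamma+\Div\big(u\nabla (N*u)\big). \label{eq:KS}
\end{align}
The first two are the Wasserstein and the spherical Hellinger-Kantorovich gradient flows of $\En_V$. In the third, $N$ is the fundamental solution of the Laplacian in $\R^d$, $\Delta N=\delta_0$. This is the Keller-Segel equation with degenerate diffusion. It is the Wasserstein gradient flow of
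\[
\Fr(u)=\int_{\R^d}\Big(a\,u^\gamma+\frac12\,u\,(N*u)\Big)dx,
\]
and its entropy production is $D\Fr(u)=D\En_{N*u}(u)$. We consider it in the diffusion-dominated range $d\ge2$, $\gamma>2-2/d$, where it has a compactly supported steady state $m$, unique up to translations \cite{CHVY19}.

\begin{remark}
The functional $\En_V$ is displacement convex only if $V$ is convex, and $\Fr$ is not displacement convex. For linear diffusion, non-convex potentials can be reached by perturbing convex ones. This does not work here, because a bounded perturbation of $V$ may create a well outside $\supp m_V$, and with it a continuum of new steady states of \eqref{eq:W}.
\end{remark}

\begin{remark}
In the fitness-driven models of population dynamics \cite{CW13,KV19}, $f$ is the fitness and $m_V$ is the ideal free distribution. Positivity of $m_V$ means that the whole habitat is suitable. We allow unsuitable regions, which may split the habitat into several patches.
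\end{remark}

The inequalities that one would like to have, for probability densities $u$, are
\begin{gather}
\En_V(u)\lesssim \int_\Omega u|\nabla f|^2, \label{eq:g1}\\
W_2^2(u,m_V)\lesssim \En_V(u), \label{eq:g2}\\
\En_V(u)\lesssim \int_\Omega u|\nabla f|^2+\int_\Omega u(f-\bar f)^2, \label{eq:g3}\\
\Fr(u)-\Fr(m)\lesssim D\Fr(u). \label{eq:g4}
\end{gather}

The generalized log-Sobolev inequality \eqref{eq:g1} and the transportation inequality \eqref{eq:g2} are known for uniformly convex $V$ \cite{otto01,CJM01,DD02,CMcV03}. For non-convex $V$, convergence without a rate goes back to \cite{BH86}. In \cite{KV19}, inequality \eqref{eq:g3} was proved for general nonlinearities and positive equilibria, and \eqref{eq:g1} was deduced for densities that satisfy a weighted Poincar\'e inequality. For the conic analogue of \eqref{eq:S} with unsuitable regions, convergence without a rate was obtained in \cite{CW13}. Recent quantitative results for Hellinger-Kantorovich flows \cite{MZ25,CP26} and for non-convex Wasserstein flows \cite{CCF25,CCCF26} concern equilibria with full support.

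For \eqref{eq:KS}, Kim and Yao \cite{KY12} proved exponential convergence of compactly supported radial solutions. Carrillo, Hittmeir, Volzone and Yao \cite{CHVY19} proved that in the plane all bounded solutions with finite second moment converge to a translate of $m$. Their argument rests on compactness and gives no rate; see also the survey \cite{CCY19}. To the best of our knowledge, no rate was known for general non-radial data, and neither was \eqref{eq:g4}.

In Section \ref{s:ineq} we give a necessary and sufficient condition for \eqref{eq:g1}, when $0$ is a regular value of $V$. It places no restriction on the shape of $V$ inside the support of the equilibrium. Inequality \eqref{eq:g2} follows in Section \ref{s:fp}. In Section \ref{s:sph} we prove \eqref{eq:g3} for small entropy, and exponential convergence for \eqref{eq:S} from all data that charge every patch. In Section \ref{s:ks} we prove \eqref{eq:g4} for densities with bounded size and support, in every dimension $d\geq2$. We then show that in the plane the support of a solution of \eqref{eq:KS} stays bounded for all time. This gives exponential convergence for all bounded, compactly supported data (Theorem \ref{th:ksconv}). For $d\ge3$ we can bound the support only for data of low energy, and the case of arbitrary data remains open.

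Several ingredients are borrowed. We use Maz'ya's truncation method \cite{Maz}, and a test vector field in the role of the Lyapunov functions of \cite{BBCG08}. A link between the Polyak-\L{}ojasiewicz condition and the classical log-Sobolev inequality at low temperature was found in \cite{CS24}. Comparing a density with the equilibrium of its own frozen potential is a device from mean-field Langevin dynamics \cite{NWS22,Chi22}. The nondegeneracy of $m$ is essentially known, cf.\ \cite{CLLS24}, and energy methods for the support of solutions of \eqref{eq:KS} appear in \cite{Fis13}.

\section{Generalized log-Sobolev inequality}\label{s:ineq}

Here is the main result of this section.

\begin{theorem}\label{th:main}
Let $V\in C^2(\R^d)$ have bounded second derivatives and tend to $+\infty$ at infinity. Assume that $m_V$ is a probability density and that $0$ is a regular value of $V$. Then the following are equivalent.
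\begin{enumerate}
\item[(i)] There is $C$ such that $\En_V(u)\le C\,D\En_V(u)$ for all probability densities $u$ with $\En_V(u)<\infty$.
\item[(ii)] There is $c>0$ such that $|\nabla V|^2\ge cV$ on $[V>0]$.
\end{enumerate}
\end{theorem}

When $V$ and $u$ are given, we write $m$, $E$, $p$, $D$ for $m_V$, $E_V(x,u(x))$, $p(u(x))$, $D\En_V(u)$, and we put
\[
g=-f=p+V,\qquad P=u^\gamma=\tfrac{\gamma-1}\gamma\,up .
\]
We may always assume $D<\infty$. Then $(p-\varepsilon)_+\in H^1_{\rm loc}$ for every $\varepsilon>0$. We shall use the elementary relations
\begin{equation}\label{eq:elem}
g\ge V,\qquad u=U(g-V),\qquad E\le g\,(u-m),\qquad E=aP+uV\ \text{ on }[V\ge0].
\end{equation}
If $u$ and $m_V$ have the same mass, then for every constant $c$
\begin{equation}\label{eq:shift}
\En_V(u)=\En_{V-c}(u)-\En_{V-c}(m_V)\le\En_{V-c}(u).
\end{equation}

The difficulty is that $u$, the weight in $D$, may vanish anywhere. However, on a level set $[g=t]$ this weight equals the known function $U(t-V)$. We therefore slice $g$ into thin layers and apply to each layer a weighted Poincar\'e inequality on its own sublevel set of $V$. This controls the entropy wherever the pressure is a definite fraction of $g$. Elsewhere the drift dominates the pressure, and we integrate by parts against $\nabla V$. For the applications, the constants must be uniform over families of potentials.

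\begin{definition}
A \emph{frame} consists of numbers $0<\delta\le L$ and $\Lambda_1$, a compact set $K\subset\Omega$, a nonempty open set $G\subset K$ with Lipschitz boundary and finitely many components, and a Lipschitz vector field $X$. A potential $V\in C^1(\Omega)$ \emph{fits} the frame if
\begin{gather*}
[V\le L]\subset K,\qquad |V|+|\nabla V|\le\Lambda_1\ \text{ on }K,\qquad V\le-2\delta\ \text{ on }G,\\
X\cdot\nabla V\ge0\ \text{ on }[V\le L],\qquad X\cdot\nabla V\ge1\ \text{ on }[V\le L]\setminus G .
\end{gather*}
A measurable set $S\subset G$ is \emph{thick} if it contains at least half, in measure, of each component of $G$.
\end{definition}

In the next three lemmas $V$ fits a frame and $S$ is thick. The constants depend only on $\gamma$, the frame and the parameters indicated.

\begin{lemma}\label{lem:hp}
Let $s\in[-\delta,L]$, $s\ne0$, and $w=s+|s|-V$. If $h$ is of class $H^1$ in a neighbourhood of $[V\le s]$, then
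\[
\int_{[V<s]}w^{a-1}h^2\,dx\le C\int_{[V<s]}w^{a}|\nabla h|^2\,dx+C\int_Sh^2\,dx ,
\]
with $C$ independent of $s$.
\end{lemma}

\begin{proof}
The function $\omega=(w^a-|s|^a)1_{[V<s]}$ is Lipschitz and compactly supported, and $0\le\omega\le w^a$ on $[V<s]$. Let $\lambda=\|\Div X\|_{L^\infty(K)}+\|X\|^2_{L^\infty(K)}$. Integrating the divergence of $e^{-\lambda V}\omega h^2X$, we get
\begin{align*}
\int_{[V<s]}e^{-\lambda V}(aw^{a-1}+\lambda\omega)(X\cdot\nabla V)h^2\,dx
&=\int e^{-\lambda V}\omega\,(h^2\Div X+2hX\cdot\nabla h)\,dx\\
&\le\int e^{-\lambda V}\omega\,(\lambda h^2+|\nabla h|^2)\,dx .
\end{align*}
The integrand on the left is nonnegative, and outside $G$ it absorbs the term $\lambda\omega h^2$ on the right. Hence
\[
\int_{[V<s]\setminus G}w^{a-1}h^2\,dx\le C\int_{[V<s]}w^a|\nabla h|^2\,dx+C\int_Gh^2\,dx .
\]
We have $G\subset[V<s]$ and $2\delta\le w\le C$ on $G$. It remains to use the Poincar\'e inequality $\int_Gh^2\le C\int_G|\nabla h|^2+C\int_Sh^2$, which is uniform over thick sets.
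\end{proof}

\begin{lemma}\label{lem:levels}
For $\varepsilon\in(0,1)$ let $A_\varepsilon=[0<g\le L]\cap[p\ge\varepsilon g]$. Then
\begin{align}
\int_{[g<0]}E\,dx&\le C\Big(D+\int_Sg_-^2\,dx\Big), \label{eq:minus}\\
\int_{A_\varepsilon}E\,dx&\le C_\varepsilon\Big(D+\int_Sg_+^2\,dx\Big). \label{eq:plus}
\end{align}
\end{lemma}

\begin{proof}
We use the inequality $y^a-(y-z)^a\le\max(1,a)\,y^{a-1}z$, valid for $0\le z\le y$.

On $[g<0]$ we have $V\le g<0$, so \eqref{eq:elem} gives $E\le C|V|^{a-1}g^2$. Put $t_k=2^{-k}\delta$, $k\ge0$. Let $h_k$ be the continuous function of $g$ which equals $1$ for $g\le-\frac34t_k$, equals $0$ for $g\ge-\frac12t_k$, and is affine in between. Near $[V\le-t_k]$, it is non-constant only where $p$ is bounded away from zero, so it is of class $H^1$ there. On the set $[V<-t_k]\cap[-\frac34t_k<g<-\frac12t_k]$ we have $g-V\ge|V|/4$, and thus $u\ge c|V|^a$. Since $[g<-t_k]\subset[V<-t_k]$, Lemma \ref{lem:hp} with $s=-t_k$ yields
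\[
t_k^2\int_{[g<-t_k]}|V|^{a-1}dx\le C\int_{[-\frac34t_k<g<-\frac12t_k]}u|\nabla g|^2\,dx+Ct_k^2\,\big|S\cap[g<-\tfrac12t_k]\big| .
\]
The layers on the right are disjoint. Also $g_-\le\Lambda_1$, so $g_-^2\le C\sum_kt_k^21_{[g<-t_k]}$. Summation over $k$ gives \eqref{eq:minus}.

On $A_\varepsilon$ we have $V\le(1-\varepsilon)g$, and \eqref{eq:elem} gives $E\le C(g-V)^{a-1}g^2$, whatever the sign of $V$. Now put $t_k=(1-\varepsilon)^{k/4}L$, and apply Lemma \ref{lem:hp} with $s=t_{k+3}$, $w=2s-V$. As $h$ we take the function of $g$ which grows affinely from $0$ at $g=t_{k+2}$ to $1$ at $g=t_{k+1}$, and is constant otherwise. On $[V<s]\cap[t_{k+2}<g\le t_k]$ the ratio $(g-V)/w$ lies between two positive constants depending on $\varepsilon$. The set $A_\varepsilon\cap[t_{k+1}<g\le t_k]$ is contained in $[V\le t_{k+4}]\subset[V<s]$, and $h=1$ on it. Therefore
\[
\int_{A_\varepsilon\cap[t_{k+1}<g\le t_k]}E\,dx\le C_\varepsilon\int_{[t_{k+2}<g<t_{k+1}]}u|\nabla g|^2\,dx+C_\varepsilon t_k^2\,\big|S\cap[g>t_{k+2}]\big| .
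\]
Summation over $k\ge0$ gives \eqref{eq:plus}.
\end{proof}

\begin{lemma}\label{lem:outer}
Let $\Delta V\in L^\infty_{\rm loc}$ and $\En_V(u)<\infty$. Assume that $u$ has compact support or that $V$ has bounded second derivatives. Let $\Lambda\ge1$ be such that
\begin{equation}\label{eq:Lambda}
1_{[V<1]}|\nabla V|^2+|\Delta V|\le\Lambda\quad\text{a.e. on }[V>0]\cap[u>0].
\end{equation}
Put $\varepsilon=1/(8\Lambda^2)$ and
\[
Z=[V>0]\cap\big[\Lambda\min(V,1)|\nabla V|^2<V\big],\qquad T=[g>L]\cap[p\ge\varepsilon g].
\]
Then
\begin{equation}\label{eq:outer}
\int_{[g>0]}E\,dx\le C_\Lambda\Big(D+\int_Sg_+^2\,dx\Big)+C_0\int_{Z\cup T}E\,dx ,
\end{equation}
where $C_0$ depends only on $\gamma$ and $\Lambda$, and not on the frame.
\end{lemma}

\begin{proof}
Let $\psi=\min(V_+,1)$ and $\xi=\psi\nabla V$. Integration by parts gives
\[
\int\psi u|\nabla V|^2\,dx=\int\xi\cdot(\nabla P+u\nabla V)\,dx+\int P\Div\xi\,dx .
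\]
If $u$ is not compactly supported, this is justified by a cutoff, since $|\nabla V|\le C(1+|x|)$, $|\nabla V|^2\le C(1+V_+)$, and $P$ and $uV_+$ are integrable. By Young's inequality and \eqref{eq:Lambda},
\[
\int\psi u|\nabla V|^2\,dx\le D+2\Lambda\int_{[V>0]}P\,dx .
\]
Let $Y=([V>0]\cap[p<\varepsilon g])\setminus Z$. On $Y$ we have $P\le up\le2\varepsilon uV$. Hence
\[
\int_YuV\,dx\le\Lambda D+2\Lambda^2\int_{[V>0]}P\,dx\le\Lambda D+\frac12\int_YuV\,dx+2\Lambda^2\int_{[V>0]\setminus Y}P\,dx .
\]
By \eqref{eq:elem}, $E\le(1+a)uV$ on $Y$ and $aP\le E$ on $[V>0]$. Thus
\[
\int_YE\,dx\le C\Big(D+\int_{[g>0]\setminus Y}E\,dx\Big),\qquad C=C(\gamma,\Lambda).
\]
Finally, $[g>0]\setminus Y\subset Z\cup T\cup A_\varepsilon$, and we use \eqref{eq:plus}.
\end{proof}

The last lemma deals with large values of $u$.

\begin{lemma}\label{lem:high}
Let $V\in C^2(\R^d)$ be bounded below and have bounded second derivatives. Let $u$ be a probability density with $\En_V(u)<\infty$, and let $\ell\ge2+4\sup V_-$. Then
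\[
\int_{[p\ge\ell]}P\,dx\le\frac C\ell\Big(D+\int_{[g>0]}E\,dx\Big),
\]
where $C$ depends only on $d$, $\gamma$ and $\|\Delta V\|_\infty$.
\end{lemma}

\begin{proof}
Let $b=1+a/2$, $h=(p^b-(\ell/2)^b)_+$, and let $P_0$ be the value of $P$ corresponding to $p=\ell/2$. Expanding the square $|\nabla g|^2$ and integrating by parts, we obtain
\[
c\int|\nabla h|^2\,dx\le\int_{[p>\ell/2]}u|\nabla p|^2\,dx\le D+2\int(P-P_0)_+\Delta V\,dx\le D+C\int_{[p>\ell/2]}P\,dx .
\]
On $[p>\ell/2]$ we have $V\ge-p/2$, so $g>0$ and $E\ge cP$. Since $u$ has mass one, $|[h>0]|\le1/U(1)$, and the Faber-Krahn inequality gives $\int h^2\le C\int|\nabla h|^2$. It remains to note that $h^2\ge cp^{a+2}\ge c\ell P$ on $[p\ge\ell]$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{th:main}]
Assume (i). Let $\varphi$ be a smooth probability density with compact support in $[V>0]$ and $\int\varphi|\nabla p(\varphi)|^2<\infty$. For small $\mu>0$ take $u=U(c_\mu-V)+\mu\varphi$, where $c_\mu<0$ makes the mass equal to one. Then $\En_V(u)\ge\mu\int\varphi V$ and $D\En_V(u)=\mu\int\varphi|\nabla V|^2+o(\mu)$. Thus $\int\varphi V\le C\int\varphi|\nabla V|^2$, and (ii) follows by concentrating $\varphi$ at a point.

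Assume (ii). There is $\delta\in(0,\frac12)$ such that $V$ has no critical points in $[V\ge-4\delta]$. The set $G=[V<-3\delta]$ has a $C^2$ boundary. It is connected, because the gradient flow of $V$ retracts $\R^d$ onto $\overline G$. For any $L\ge\delta$, the potentials $V-c$ with $|c|\le\delta$ fit a common frame, in which $X$ is $\nabla V/|\nabla V|^2$ multiplied by a cutoff function of $V$. By (ii), they satisfy \eqref{eq:Lambda} and $Z=\emptyset$ with one constant $\Lambda$ independent of $L$.

On $T$ we have $p\ge\varepsilon L$ and $E\le ug\le CP/\varepsilon$. By Lemma \ref{lem:high} with $\ell=\varepsilon L$, we can fix $L$ so large that the last term in \eqref{eq:outer} is absorbed. Together with \eqref{eq:minus} this gives, for $|c|\le\delta$ and all thick $S$,
\begin{equation}\label{eq:pm}
\int_{[\pm(g-c)>0]}E_{V-c}\,dx\le C\Big(D+\int_S(g-c)_\pm^2\,dx\Big).
\end{equation}
The set $S=G\cap[u\le2/|G|]$ is thick, and $g$ is bounded on it. Hence
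\begin{equation}\label{eq:crude}
\En_V(u)\le C(1+D).
\end{equation}

Let $c^*$ be a median of $g$ on $G$. If $|c^*|\le\delta$, we take $c=c^*$ and $S=G\cap[\pm(g-c)\le0]$ in \eqref{eq:pm}. Then $\En_{V-c}(u)\le CD$, and (i) follows from \eqref{eq:shift}.

If $c^*>\delta$, the same choice of $S$ in \eqref{eq:pm}, with $c=\delta$ and the lower sign, gives $\int_{[u<m_{V-\delta}]}E_{V-\delta}\le CD$. On the other hand,
\[
\int(m_{V-\delta}-u)_+\,dx\ge\int m_{V-\delta}\,dx-1>0 .
\]
For each $\eta>0$, strict convexity of $E_{V-c}$ in $u$ gives the pointwise bound $|u-m_{V-c}|\le\eta1_{[V\le1]}+C_\eta E_{V-c}$. So $D$ is bounded below by a positive constant independent of $u$. If $c^*<-\delta$, we reach the same conclusion using $c=-\delta$, the upper sign, and $\int(u-m_{V+\delta})_+\ge1-\int m_{V+\delta}>0$. In both cases (i) follows from \eqref{eq:crude}.
\end{proof}

\begin{remark}
In the setting of \cite{KV19} (a bounded domain, a general $f$ with $f_u<0$, a positive equilibrium, and $E$ continuous up to $u=0$), one truncation is enough for uniformly bounded densities. Choose $\delta$ so that $f(x,m_c(x))=c$ defines a positive function $m_c$ for $|c|\le2\delta$. Let $h$ be $f$ truncated at $\pm2\delta$, and let $c$ be a median of $h$. Since $u$ is bounded below on $[|f|<2\delta]$, we have $\int(h-c)^2\le C\int u|\nabla f|^2$. If $|c|\le\delta$, the entropy relative to $m_c$ is at most $C\int(h-c)^2$, and we conclude as in \eqref{eq:shift}. If $|c|>\delta$, the mass constraint keeps $\int(h-c)^2$ away from zero, while the entropy is bounded. Thus \eqref{eq:g1} holds for such densities without the weighted Poincar\'e inequality assumed in \cite{KV19}.
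\end{remark}

\section{Applications}

\subsection{Nonlinear Fokker-Planck equations and transportation inequalities}\label{s:fp}

Let $V$ satisfy the assumptions and condition (ii) of Theorem \ref{th:main}. Integrating (ii) along the gradient flow of $V$ shows that $V$ grows quadratically, so densities of finite entropy have finite second moments. Since $V$ is semi-convex, \cite[Chapter 11]{AGS06} provides a solution of \eqref{eq:W} for every datum of finite entropy. Along it, $-\frac d{dt}\En_V(u_t)$ and the square of the $W_2$-speed of $u_t$ are both equal to $D\En_V(u_t)$ for a.e.\ $t$.

\begin{corollary}[Convergence and Talagrand inequality]
With the constant $C$ of Theorem \ref{th:main}(i), for every probability density $u^0$ of finite entropy,
\[
\En_V(u_t)\le e^{-t/C}\En_V(u^0),\qquad W_2^2(u^0,m_V)\le4C\,\En_V(u^0).
\]
\end{corollary}

\begin{proof}
The first bound is Gr\"onwall's lemma. For the second we follow Otto and Villani \cite{OV00}. By Theorem \ref{th:main},
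\[
\sqrt{D\En_V(u_t)}\le-2\sqrt C\,\frac d{dt}\sqrt{\En_V(u_t)} ,
\]
so the trajectory has length at most $2\sqrt{C\En_V(u^0)}$. Its limit has zero entropy by lower semicontinuity, and is therefore $m_V$.
\end{proof}

\subsection{Spherical gradient flows}\label{s:sph}

Let $\Omega=\T^d$ and $V\in C^2(\T^d)$. Assume that $m_V$ is a probability density and that $0$ is a regular value of $V$. There are no other assumptions on $V$. Denote the components of $[V<0]$ by $\Omega_1,\dots,\Omega_J$, and put
\[
D_S\En_V(u)=D\En_V(u)+\int_{\T^d}u(f-\bar f)^2\,dx .
\]

\begin{theorem}[Spherical inequality]\label{th:sph}
There are $\eta>0$ and $C_S$ such that $\En_V(u)\le C_S\,D_S\En_V(u)$ for all probability densities with $\En_V(u)\le\eta$.
\end{theorem}

\begin{proof}
Choose $\delta\in(0,1)$ so that $[-4\delta,4\delta]$ contains no critical values of $V$. The potentials $V-c$ with $|c|\le\delta$ fit a common frame with $L=\delta$ and $G=[V<-3\delta]$. They satisfy \eqref{eq:Lambda} with a constant $\Lambda$ so large that $Z\subset[V-c>\delta]$.

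If $\En_V(u)\to0$, then $u\to m_V$ in $L^\gamma$. So for small $\eta$ the number $c=-\bar f$ satisfies $|c|\le\delta$, and the set $S=G\cap[u\ge\frac12U(3\delta)]$ is thick. We apply \eqref{eq:minus} and \eqref{eq:outer} to the potential $V-c$, for which $g=\bar f-f$. Clearly $\int_Sg^2\le C\int ug^2$. On $Z\cup T$ we have $g>\delta$, so $E\le ug\le ug^2/\delta$. Hence $\En_{V-c}(u)\le C D_S\En_V(u)$, and we use \eqref{eq:shift}.
\end{proof}

Some restriction on $u$ is necessary, since \eqref{eq:S} may have steady states that leave a patch empty. We now show that these states do not attract populations which are present in every patch.

By a \emph{solution} of \eqref{eq:S} we mean a bounded distributional solution with initial datum $u^0$, consisting of probability densities, such that $u^\gamma\in L^2_{\rm loc}([0,\infty);H^1)$, $u$ is uniformly continuous on $\T^d\times[1,\infty)$, and $\partial_t\En_V(u)\le-D_S\En_V(u)$ in the sense of measures. This is the class obtained from bounded data by parabolic regularization, cf.\ \cite{KV19}; the uniform continuity comes from \cite{DiB83}. The construction plays no role below.

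\begin{theorem}[Convergence to the ideal free distribution]\label{th:sphconv}
Let $u$ be a solution of \eqref{eq:S} with $\int_{\Omega_j}u^0\,dx>0$ for all $j$. Then $u_t\to m_V$ uniformly, and there is $C$, depending on the solution, such that
\[
\En_V(u_t)\le Ce^{-t/C_S},\qquad t\ge1 .
\]
\end{theorem}

\begin{proof}
The $\omega$-limit set of $u$ in $C(\T^d)$ is compact and connected. Let $v$ belong to it. Since $D_S\En_V(u_t)$ is integrable in time and $u$ is uniformly continuous, $v$ is a limit of $u_{t_n}$ with $D_S\En_V(u_{t_n})\to0$. So $p(v)+V$ is equal to a constant $\lambda$ on $[v>0]$, and $\lambda=-\int vf(x,v)$. By continuity, $v=U(\lambda-V)$ on a union of components of $[V<\lambda]$, and $v=0$ elsewhere. As $v$ has mass one, $\lambda\ge0$. Consequently $\limsup_{t\to\infty}\bar f\le0$, and on each $\Omega_j$ either $v=0$ or $v\ge m_V$. By connectedness, the alternative is the same for all $v$.

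Suppose that the first alternative holds for some $j$, so that $u_t\to0$ uniformly on $\Omega_j$. Let $\varphi=(-\delta-V)_+^3\,1_{\Omega_j}$ and $y(t)=\int u_t\varphi\,dx$. We take $\delta>0$ so small that $y(0)>0$ and $-\delta$ is a regular value of $V$. Then $\varphi\in C^2$ and $\nabla V\cdot\nabla\varphi\le0$. Moreover $\Delta\varphi\ge-C\varphi$, because the term $6(-\delta-V)|\nabla V|^2$ dominates in $\Delta\varphi$ near the edge of $\supp\varphi$. Testing \eqref{eq:S} by $\varphi$, we get
\[
y'=\int\big(P\Delta\varphi-u\nabla V\cdot\nabla\varphi-u\varphi\,(p+V+\bar f)\big)\,dx\ge\Big(\delta-\bar f-C\sup_{\Omega_j}p\Big)\,y .
\]
The coefficient on the right is bounded, so $y$ stays positive. For large $t$ it exceeds $\delta/2$. This contradicts the boundedness of $y$.

Hence $v\ge m_V$ everywhere, and $v=m_V$ because the masses are equal. So $u_t\to m_V$, and Theorem \ref{th:sph} applies for large $t$.
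\end{proof}

\subsection{The Keller-Segel equation}\label{s:ks}

Let $\Omega=\R^d$, $d\ge2$, and $\gamma>2-2/d$. By scaling and translation, it is enough to consider \emph{centred} probability densities, that is, those with centre of mass at the origin. We rely on the following known results.

\begin{enumerate}
\item[(K1)] For a bounded, compactly supported, centred probability density $u^0$, equation \eqref{eq:KS} has a unique global weak solution. It consists of centred probability densities with finite second moments. It is bounded by a constant depending only on $d$, $\gamma$ and $\|u^0\|_\infty$. It satisfies $u^\gamma\in L^2_{\rm loc}([0,\infty);H^1)$ and $\Fr(u_t)+\int_s^tD\Fr(u_\tau)\,d\tau\le\Fr(u_s)$ for $s\le t$. See \cite{CC06,BRB11,CHVY19}.
\item[(K2)] There is exactly one bounded, compactly supported, centred probability density $m$ with $m^\gamma\in H^1$ and $\nabla m^\gamma+m\nabla (N*m)=0$. It is radial and nonincreasing, and it is the unique centred minimizer of $\Fr$. See \cite{LY87,KY12,CHVY19}.
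\item[(K3)] If $d=2$, the solution in (K1) converges to $m$ in $L^1$ \cite{CHVY19}.
\end{enumerate}

By (K2), $m=U(-V_*)$, where $V_*$ differs from $N*m$ by a constant. The function $V_*$ is radial, $V_*(0)<0$, $V_*'(r)>0$ for $r>0$, and $\Delta V_*=U(-V_*)$. Let $B_R$ be the closed ball of radius $R$ about the origin. Denote by $\Uu(R,M)$ the set of centred probability densities that are supported in $B_R$ and bounded by $M$.

\begin{theorem}[Entropy-entropy production inequality]\label{th:ksineq}
For all $R$ and $M$ there is $C$ such that
\[
\Fr(u)-\Fr(m)\le C\,D\Fr(u),\qquad u\in\Uu(R,M).
\]
\end{theorem}

\begin{theorem}[Convergence to equilibrium]\label{th:ksconv}
Let $u$ be the solution of \eqref{eq:KS} with datum $u^0\in\Uu(R,M)$. Assume either that $d=2$, or that $d\ge3$ and $\Fr(u^0)\le\Fr(m)+\eta$, where $\eta=\eta(d,\gamma,R,M)>0$ is small enough. Then the supports of $u_t$, $t\geq0$, lie in a fixed ball, and there are $C,\kappa>0$ such that
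\begin{equation}\label{eq:ksrate}
\Fr(u_t)-\Fr(m)+W_2^2(u_t,m)+\|u_t-m\|_{L^1}^2\le Ce^{-\kappa t},\qquad t\ge0 .
\end{equation}
For $d\ge3$, estimate \eqref{eq:ksrate} also holds for every solution in {\rm(K1)} whose supports stay bounded.
\end{theorem}

To prove Theorem \ref{th:ksineq}, we freeze the potential $N*u$. By Section \ref{s:ineq}, $u$ is then close to the equilibrium of its own potential, so $u$ almost solves the stationary equation. It remains to invert the linearization of that equation.

We may enlarge $R$ and $M$ so that $m\in\Uu(R-1,M)$. Let $\Hh$ be the Hilbert space of functions $\varphi\in H^1_{\rm loc}(\R^d)$ with finite norm
\[
\|\varphi\|^2=\int_{\R^d}|\nabla\varphi|^2\,dx+\int_{B_R}\varphi^2\,dx .
\]
It contains the constants. Put $A=U'(-V_*)$. This function vanishes outside $\supp m$, and it is unbounded when $\gamma>2$.

\begin{lemma}\label{lem:weights}
For all $V$ in a neighbourhood of $V_*$ in $C^1(B_R)$, all $b>0$, $\varphi\in\Hh$, $x\in B_R$ and $u\in[0,M]$,
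\begin{gather}
\int_{B_R}|V|^{b-1}\varphi^2\,dx\le C_b\|\varphi\|^2, \label{eq:hardy}\\
(u-m_V(x))^2\le C\big(1+|V(x)|^{a-1}\big)E_V(x,u). \label{eq:ck}
\end{gather}
\end{lemma}

\begin{proof}
There is a fixed annulus around $\partial\supp m$ in which $\partial_rV\ge c>0$, and outside which $|V|\ge c$. On each radial segment of this annulus, $\int|V|^{b-1}dr\le C_b$ and $\sup\varphi^2\le C\int(\varphi^2+|\partial_r\varphi|^2)\,dr$. This gives \eqref{eq:hardy}.

If $\gamma\le2$, then $\partial_u^2E_V=\gamma u^{\gamma-2}$ is bounded below for bounded $u$, so $E_V\ge c(u-m_V)^2$. Let $\gamma>2$, that is, $a<1$. Where $V<0$, we have $E_V\ge c\,m_V^{\gamma-2}(u-m_V)^2=c'|V|^{1-a}(u-m_V)^2$. Where $V>0$, we have $E_V=au^\gamma+uV\ge c(u^\gamma)^a(uV)^{1-a}=cu^2V^{1-a}$.
\end{proof}

\begin{lemma}\label{lem:nondeg}
Let $z\in\Hh$ satisfy $\int\nabla z\cdot\nabla\varphi=\int Az\varphi$ for all $\varphi\in\Hh$, and let $\int x_iAz=0$ for $i=1,\dots,d$. Then $z=0$.
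\end{lemma}

\begin{proof}
Expand $z$ in spherical harmonics. A radial coefficient $\zeta$ of degree $k$ solves
\[
-\zeta''-\frac{d-1}r\zeta'+\frac{k(k+d-2)}{r^2}\zeta=A\zeta ,
\]
and is $O(r^k)$ at the origin. Note that $A$ is smooth near $r=0$ and integrable in $r$.

Let $k=0$. The functions $V_\lambda(x)=\lambda V_*(\lambda^{(a-1)/2}x)$ solve $\Delta V_\lambda=U(-V_\lambda)$, and $\int U(-V_\lambda)=\lambda^{a-d(a-1)/2}$. Differentiating at $\lambda=1$, we find a solution $\zeta_0=V_*+\frac{a-1}2rV_*'$ of the radial equation with $\zeta_0(0)\ne0$ and
\[
-\int_{\R^d}A\zeta_0\,dx=\frac{d-(d-2)a}2>0 .
\]
The last inequality is exactly the condition $\gamma>2-2/d$. Now $\zeta$ is a multiple of $\zeta_0$, and the choice $\varphi=1$ gives $\int_{\R^d} A\zeta\,dx=0$. So $\zeta=0$.

Let $k\ge1$. Outside $\supp m$, $\zeta$ is a multiple of $r^{2-d-k}$. The positive function $\chi=V_*'$ solves the equation with $k=1$. It is comparable to $r$ near the origin and to $r^{1-d}$ at infinity. Multiplying the equations for $\zeta$ and $\chi$ by $r^{d-1}\zeta$ and $r^{d-1}\zeta^2/\chi$, subtracting and integrating, we obtain
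\[
\int_0^\infty\Big(\chi^2\big|(\zeta/\chi)'\big|^2+\frac{k(k+d-2)-(d-1)}{r^2}\,\zeta^2\Big)r^{d-1}dr=0 .
\]
Thus $\zeta=0$ for $k\ge2$, and $\zeta$ is a multiple of $\chi$ for $k=1$.

Hence $z=e\cdot\nabla V_*$ for a vector $e$. Finally, $0=\int x_iAz=-\int x_i\,e\cdot\nabla m=e_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ksineq}]
Suppose that $u_n\in\Uu(R,M)$ and $\Fr(u_n)-\Fr(m)>nD_n$, where $D_n=D\Fr(u_n)$. Since $\Fr$ is bounded on $\Uu(R,M)$, we have $D_n\to0$. Then $\nabla u_n^\gamma+u_n\nabla(N*u_n)\to0$ in $L^2$, and $u_n^\gamma$ is bounded in $H^1$. By (K2), $u_n\to m$ in $L^1$. It follows that $N*(u_n-m)\to0$ in $C^1(\R^d)$.

\emph{Freezing the potential.} Fix $\delta>0$ with $V_*(0)<-4\delta$, and let $G$ be the ball $[V_*<-3\delta]$. Put
\[
V_n=N*u_n+c_n+(|x|-R)_+^2,\qquad z_n=N*u_n+c_n-V_*,
\]
where the constant $c_n$ is such that $0$ is a median of $p(u_n)+V_n$ on $G$. Since $p(m)+V_*=0$ on $G$, we have $z_n\to0$ in $C^1(\R^d)$. Note that $D\En_{V_n}(u_n)=D_n$.

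For any $L\geq\delta$, the potentials $V_n$ with large $n$ fit a common frame with a radial field $X$. On $B_R$ we have $\Delta V_n=u_n\le M$, and on $B_R\cap[V_n>0]$ we have $|\nabla V_n|\ge c>0$. So \eqref{eq:Lambda} holds with a constant $\Lambda$, independent of $n$ and $L$, such that $Z$ does not meet $B_R$. Then $E=0$ on $Z$. We take $L>p(M)/\varepsilon$, so that $T=\emptyset$. By the choice of $c_n$, the integrals over $S$ in \eqref{eq:minus} and \eqref{eq:outer} can be made zero. Therefore
\begin{equation}\label{eq:frozen}
\En_{V_n}(u_n)\le CD_n .
\end{equation}
For large $n$ the function $v_n=m_{V_n}$ is supported in $B_R$. By \eqref{eq:frozen}, Lemma \ref{lem:weights} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:dual}
\|u_n-v_n\|_{\Hh^*}\le C\sqrt{D_n}.
\end{equation}

\emph{Linearization.} We have $v_n-m=-A_nz_n$, where $A_n=\int_0^1U'(-V_*-\tau z_n)\,d\tau$. For each $\sigma>0$, $A_n\to A$ uniformly on $[|V_*|\ge\sigma]$. On $[|V_*|<\sigma]$, for large $n$,
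\[
U'(-V_*-\tau z_n)\le C\sigma^{a/2}|V_*+\tau z_n|^{a/2-1}.
\]
By \eqref{eq:hardy} with $b=a/2$, it follows that $A_n\to A$ in norm as multiplication operators from $\Hh$ to $\Hh^*$. The same splitting and Rellich's theorem show that $A$ is a compact operator.

Now $\Delta z_n=u_n-m$ in $\Hh^*$, and $u_n-m$ has zero first moments. Hence
\[
\Delta z_n+Az_n=e_n,\qquad\int x_iAz_n\,dx=\int x_ie_n\,dx,\qquad e_n:=u_n-v_n+(A-A_n)z_n .
\]
Here $e_n$ is supported in $B_R$, and $\|e_n\|_{\Hh^*}\le C\sqrt{D_n}+o(1)\|z_n\|$ by \eqref{eq:dual}. We claim that
\begin{equation}\label{eq:z}
\|z_n\|^2\le CD_n\quad\text{for large }n .
\end{equation}
Otherwise, along a subsequence, $e_n/\|z_n\|\to0$ in $\Hh^*$ and $\hat z_n=z_n/\|z_n\|$ converges weakly in $\Hh$. By Lemma \ref{lem:nondeg} the limit is zero. Then $\int_{B_R}\hat z_n^2\to0$ and $\int|\nabla\hat z_n|^2=\int A\hat z_n^2+o(1)\to0$. This contradicts $\|\hat z_n\|=1$.

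\emph{Conclusion.} Expanding the quadratic part of $\Fr$ about $u_n$, we get
\[
\Fr(u_n)-\Fr(m)=\En_{V_n}(u_n)-\En_{V_n}(m)+\frac12\int_{\R^d}|\nabla z_n|^2\,dx\le CD_n ,
\]
by \eqref{eq:frozen} and \eqref{eq:z}. This is impossible for large $n$.
\end{proof}

It remains to confine the support. The next lemma says that a small enough tail is held back by the attraction of the bulk. The required smallness does not depend on the radius precisely when $d=2$.

\begin{lemma}\label{lem:supp}
Let $u$ be a solution as in {\rm(K1)}, bounded by $M$. There are constants $R_0\ge2$, $\theta>0$ and $\varepsilon_0\in(0,\frac12]$, depending only on $d$, $\gamma$ and $M$, with the following properties.
\begin{enumerate}
\item[(i)] If $R\geq1$ and $\supp u_{t_0}\subset B_R$, then $\supp u_t\subset B_{R+R_0}$ for $t\in[t_0,t_0+1]$.
\item[(ii)] Let $R\ge R_0$ and $\supp u_{t_0}\subset B_R$. Suppose that
\begin{equation}\label{eq:tail}
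\int_{[|x|>R/2]}u_t\,dx\le\varepsilon_0R^{-(d-2)/\theta}
\end{equation}
for every $t\ge t_0$ such that $\supp u_t\subset B_{3R}$. Then $\supp u_t\subset B_{2R}$ for all $t\ge t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a time interval $I=[t_0,t_0+n]$, $n\in\mathbb N$, put $\mu(r)=\sup_{t\in I}\int_{[|x|>r]}u_t\,dx$. Let $\rho\in(0,1]$. Let $\zeta$ be a cutoff that vanishes on $B_r$, equals $1$ outside $B_{r+\rho}$, and satisfies $|\nabla\zeta|\le1/\rho$. Both $u$ and $\nabla (N*u)$ are bounded. Testing \eqref{eq:KS} by $\zeta^2P$, we therefore get, for $[t,t+1]\subset I$,
\[
\int_t^{t+1}\!\!\int|\nabla(\zeta P)|^2\,dx\,d\tau\le C\rho^{-2}\mu(r).
\]
The inequalities of Nash and H\"older give
\[
\int h\,dx\le C\|\nabla h\|_{L^2}^{\vartheta}\Big(\int h^{1/\gamma}dx\Big)^{\gamma(1-\vartheta)},\qquad\vartheta=\frac{d(\gamma-1)}{d(\gamma-\frac12)+1}\in(0,1),
\]
for $h\ge0$. Taking $h=\zeta P$, we obtain
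\begin{equation}\label{eq:gain}
\int_t^{t+1}\!\!\int_{[|x|>r+\rho]}P\,dx\,d\tau\le C\rho^{-1}\mu(r)^{1+\theta},\qquad\theta:=\gamma-1-\vartheta\big(\gamma-\tfrac12\big)>0 .
\end{equation}

For $r\ge R$ let $\varphi_r=(|x|-r)_+^2$ and $Y_r(t)=\int u_t\varphi_r\,dx$. Then $Y_r(t_0)=0$ and
\begin{equation}\label{eq:Y}
Y_r'=\int P\Delta\varphi_r\,dx-\frac12\iint\big(\nabla\varphi_r(x)-\nabla\varphi_r(y)\big)\cdot\nabla N(x-y)\,u(x)u(y)\,dx\,dy .
\end{equation}
Here $\Delta\varphi_r\le2d\,1_{[|x|>r]}$. The integrand of the double integral is nonnegative, since $\varphi_r$ is convex and $\nabla N(z)$ is a positive multiple of $z/|z|^d$.

Given $\ell\ge1$, put $r_j=R+2\ell(1-2^{-j})$, $\rho_j=2^{-j-1}$ and $\mu_j=\mu(r_j)$. Then
\begin{equation}\label{eq:cheb}
\mu_{j+1}\le(\ell\rho_j)^{-2}\sup_IY_{r_j+\ell\rho_j}.
\end{equation}
Recall that a recursion $\mu_{j+1}\le b\,8^j\mu_j^{1+\theta}$ forces $\mu_j\to0$ as soon as $b\mu_0^\theta\le8^{-1/\theta}$.

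To prove (i), take $n=1$ and drop the double integral in \eqref{eq:Y}. By \eqref{eq:gain} and \eqref{eq:cheb}, the recursion holds with $b=C\ell^{-2}$. Since $\mu_0\le1$, we get $\mu(R+2\ell)=0$ if $\ell$ is a large enough constant. We put $R_0=2\ell$.

We prove (ii) by induction on $n$. Suppose that the supports lie in $B_{2R}$ up to the time $t_0+n-1$. By (i) they lie in $B_{3R}$ on $I$, so \eqref{eq:tail} holds on $I$. In particular, $B_{R/2}$ carries at least half of the mass. For $R\le r<|x|\le3R$ and $y\in B_{R/2}$,
\[
\big(\nabla\varphi_r(x)-\nabla\varphi_r(y)\big)\cdot\nabla N(x-y)\ge c\,(|x|-r)R^{1-d}\ge c'R^{-d}\varphi_r(x).
\]
So \eqref{eq:Y} gives
\[
Y_r'\le2d\int_{[|x|>r]}P\,dx-cR^{-d}Y_r\quad\text{on }I .
\]
Take $\ell=R/2$. By \eqref{eq:gain} and Gr\"onwall's lemma, $\sup_IY_{r_j+\ell\rho_j}\le CR^d\rho_j^{-1}\mu_j^{1+\theta}$, with $C$ independent of $n$. By \eqref{eq:cheb}, the recursion holds with $b=CR^{d-2}$. By \eqref{eq:tail}, $b\mu_0^\theta\le C\varepsilon_0^\theta$. If $\varepsilon_0$ is small, we conclude that $\mu(2R)=0$.
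\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ksconv}]
By (K1), we may enlarge $M$ so that it bounds $u$ for all times.

Let $d=2$. By (K3), there is $t_0$ such that the mass of $u_t$ outside $\supp m$ is at most $\varepsilon_0$ for all $t\ge t_0$. By Lemma \ref{lem:supp}(i), the supports are bounded on $[0,t_0]$. Choose $R'\ge R_0$ so that $\supp u_{t_0}\subset B_{R'}$ and $\supp m\subset B_{R'/2}$. Then Lemma \ref{lem:supp}(ii) confines the supports to $B_{2R'}$ for $t\ge t_0$.

Let $d\ge3$. Enlarge $R$ so that $R\ge R_0$ and $\supp m\subset B_{R/2}$. The set $\Uu(3R,M)$ is weakly-$*$ compact in $L^\infty$, the functional $\Fr$ is lower semicontinuous on it, and its only minimizer there is $m$. So there is $\eta>0$ such that \eqref{eq:tail} holds for every density in $\Uu(3R,M)$ whose energy is at most $\Fr(m)+\eta$. Since $\Fr(u_t)$ does not increase, Lemma \ref{lem:supp}(ii) applies with $t_0=0$.

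Now let the supports stay bounded, in any dimension. By Theorem \ref{th:ksineq} and (K1), $\Fr(u_t)-\Fr(m)\le Ce^{-\kappa t}$. Summing over unit time intervals, we get
\[
\int_t^\infty\sqrt{D\Fr(u_\tau)}\,d\tau\le Ce^{-\kappa t/2}.
\]
Equation \eqref{eq:KS} is a continuity equation whose velocity has norm $\sqrt{D\Fr(u_\tau)}$ in $L^2(u_\tau\,dx)$. Hence, for $s>t$,
\[
W_2(u_t,u_s)+\|\nabla N*(u_t-u_s)\|_{L^2}\le(1+\sqrt M)\int_t^s\sqrt{D\Fr(u_\tau)}\,d\tau .
\]
By (K2), $u_s$ converges weakly to $m$ as $s\to\infty$. Therefore
\[
W_2^2(u_t,m)+\|\nabla N*(u_t-m)\|_{L^2}^2\le Ce^{-\kappa t}.
\]
Finally,
\[
\En_{V_*}(u_t)=\Fr(u_t)-\Fr(m)+\frac12\|\nabla N*(u_t-m)\|_{L^2}^2 ,
\]
and $\|u_t-m\|_{L^1}^2\le C\En_{V_*}(u_t)$ by Lemma \ref{lem:weights} and the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Examples}

Let $V_0(x)=\frac12|x|^2+\Phi(x)$, where $\Phi$ is any smooth, compactly supported function on $\R^d$, and let $V=V_0-c$ for a regular value $c>\min V_0$. The mass of $m_V$ increases with $c$, and it can be normalized by multiplying $V$ and $u$ by suitable constants. Theorem \ref{th:main} says that \eqref{eq:g1} holds, among densities with the mass of $m_V$, exactly when $c$ exceeds all critical values of $V_0$. In other words, the population must be large enough to flood every well and every pass of the landscape. The number and depth of the flooded wells affect only the constant.

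Let $\gamma=2$ and $f=r(x)-2u$ on $\T^d$, with a resource $r$ that changes sign. Suppose that $0$ is a regular value of $r$ and that $\frac12r_+$ has mass one. The results of \cite{KV19} do not apply, since the equilibrium $\frac12r_+$ is not positive. The flow \eqref{eq:W} need not converge to it, for instance when $[r>0]$ is disconnected. By Theorem \ref{th:sphconv}, the spherical flow \eqref{eq:S} converges to it exponentially fast as soon as every patch is initially inhabited.

For \eqref{eq:KS} in the plane, Theorem \ref{th:ksconv} covers all $\gamma>1$ and all masses. For example, the datum may consist of several steady clumps placed far apart. Their merging may take a long time, and the constants in \eqref{eq:ksrate} depend on the datum accordingly.

\end{document}
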